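# A short proof of the blow-up of dynamically restricted critical norms for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barker, Fernández-Dalgo and Prange proved that, at a first singularity of the three-dimensional Navier–Stokes equations, the $L^3$ norm of the velocity is unbounded outside a backward paraboloid. For axisymmetric solutions they proved the same for the weak $L^3$ norm. We give a short proof, valid for every aperture parameter $a<4\lambda_S$. The convective and pressure fluxes are combined into one quadratic form in the velocity and estimated using Plancherel's theorem. This gives a single differential inequality, from which both cases follow.

## 1. The theorem

Let $B_r\subset\mathbb R^3$ be the ball of radius $r$ about the origin. Throughout, $v$ is a finite-energy weak solution of

$$
\partial_t v-\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \operatorname{div}v=0\qquad\text{in }\mathbb R^3\times(-1,0).
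$$

Thus $v\in L^\infty_tL^2_x$ and $\nabla v\in L^2_{t,x}$. As in [2], we assume that there is no singularity before time $0$, so that $v$ is smooth in $\mathbb R^3\times(-1,0)$.

We use the standard facts about this setting. Up to a function of time, the pressure is $p=(-\Delta)^{-1}\partial_i\partial_j(v_iv_j)$. It belongs to $L^{3/2}_{t,x}$, and $(v,p)$ is a suitable weak solution.

The point $(0,0)$ is *singular* if $v$ is unbounded on $B_r\times(-r^2,0)$ for every $r\in(0,1)$. *Axisymmetric* refers to the $x_3$-axis. The first Dirichlet–Stokes eigenvalue of the unit ball is

$$
\lambda_S=\inf\left\{\|\nabla w\|_2^2:\ w\in H^1_0(B_1)^3,\ \operatorname{div}w=0,\ \|w\|_2=1\right\}.
$$

**Theorem 1.** *Let $R>0$, $0<a<4\lambda_S$ and $\theta(t)=\sqrt{-at}$. If $(0,0)$ is singular, then*

$$
\limsup_{t\uparrow0}\|v(t)\|_{L^3(B_R\setminus B_{\theta(t)})}=\infty .
$$

*If in addition $v$ is axisymmetric, then*

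$$
\limsup_{t\uparrow0}\|v(t)\|_{L^{3,\infty}(B_R\setminus B_{\theta(t)})}=\infty .
$$

### Previous results

Criteria of this kind originate in work of Nečas and Neustupa [6] and Neustupa [7, 8]. In [8], regularity is deduced from a non-endpoint Serrin condition outside the paraboloid, for $a<4\lambda_S$.

The endpoint result is due to Barker, Fernández-Dalgo and Prange. Their Theorem A in [2] is Theorem 1 with $a=\lambda_S$ and $R=\sqrt a$. Their estimates cover $a<\frac43\lambda_S$, and they indicate how to reach $a<4\lambda_S$.

Fernández-Dalgo [4] carried out the estimates for $a<4\lambda_S$ and weakened the exterior hypotheses. He follows the scheme of [2] with a refined pressure decomposition. I know of no other proof.

### What is new

The contribution is the proof, which has three simplifications.

1. **The pressure is neither decomposed nor estimated.** By duality, the whole nonlinear flux equals $\int V\cdot FV$, where $V$ is the rescaled velocity. The matrix field $F$ depends only on the velocity in the cutoff annulus. Plancherel's theorem and the decay of the Newtonian kernel give all the bounds on $F$ that are needed.

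2. **There are no weighted time averages.** We obtain $X'+cY\le C$ directly for the rescaled local energy $X$ and dissipation $Y$. Boundedness of $X$ gives the axisymmetric case. Finiteness of $\liminf Y$ gives the general case.

3. **No divergence corrector is constructed.** The Poincaré inequality that provides the damping follows from Rellich's theorem.

I retain the similarity variables and the damping by the Stokes eigenvalue from [8]. From [2] I retain the idea of placing the cutoff far outside the paraboloid, and the two concluding regularity theorems stated below. Section 5 compares the proofs step by step.

## 2. Reduction to an interior estimate

The following two published theorems are also the last steps of [2].

**Theorem A** (Albritton–Barker [1, Theorem 1.1], interior case). *Let $v$ be a suitable weak solution in $B_R\times(-T,0)$ that is bounded on $B_R\times(-T,t)$ for each $t<0$. If $(0,0)$ is singular, then $\|v(t)\|_{L^3(B_R)}\to\infty$ as $t\uparrow0$.*

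**Theorem B** (Seregin [9, Theorem 2.1]). *Let $v$ be an axisymmetric suitable weak solution in $\{x_1^2+x_2^2<1,\ |x_3|<1\}\times(-1,0)$. If*

$$
\limsup_{r\to0}\ \sup_{-r^2<t<0}\ \frac1r\int_{B_r}|v(x,t)|^2\,dx<\infty, \tag{1}
$$

*then $(0,0)$ is not singular.*

Some input of this depth is unavoidable, since Theorem 1 contains the Escauriaza–Seregin–Šverák criterion [3] at a first singular time. Both theorems require information on full balls. The problem specific to Theorem 1 is to obtain that information from the exterior bound. This is the content of the next proposition, which we prove in full.

**Proposition 2.** *Let $R>0$ and $0<a<4\lambda_S$. Suppose that*

$$
\|v(t)\|_{L^{3,\infty}(B_R\setminus B_{\theta(t)})}\le M\qquad\text{for all }t<0\text{ close to }0. \tag{2}
$$

*Then (1) holds, and*

$$
\liminf_{t\uparrow0}\|v(t)\|_{L^3(B_{\theta(t)})}<\infty. \tag{3}
$$

**Proof of Theorem 1.** Suppose that the exterior $L^3$ norm stays bounded as $t\uparrow0$. Then (2) holds by Chebyshev's inequality. By (3), the norm $\|v(t)\|_{L^3(B_R)}$ is bounded along a sequence $t_k\uparrow0$. This contradicts Theorem A with $T=\frac12$.

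Suppose that $v$ is axisymmetric and the exterior $L^{3,\infty}$ norm stays bounded. Then (1) holds, and Theorem B shows that $(0,0)$ is not singular. ∎

## 3. Three elementary lemmas

Recall that $\|V\|_{L^{3,\infty}(\Omega)}\le M$ means that $|\{y\in\Omega:|V(y)|>k\}|\le M^3k^{-3}$ for all $k>0$.

**Lemma 3.** *If $\|V\|_{L^{3,\infty}(\Omega)}\le M$, then for all $\rho>0$ and $f\in H^1(\mathbb R^3)$,*

$$
\text{(a)}\quad\int_{\Omega\cap B_\rho}|V|^2\le C\rho,
\qquad\qquad
\text{(b)}\quad\int_\Omega|V|^2|f|\le C\|f\|_{H^1},
$$

*where $C$ depends only on $M$.*

*Proof.* By the layer-cake formula, the integral in (a) is at most

$$
\int_0^\infty 2k\min\{|B_\rho|,\,M^3k^{-3}\}\,dk=3M^2|B_\rho|^{1/3}.
$$

The same formula gives

$$
\int_{\Omega\cap\{|V|\le1\}}|V|^4\le4M^3,\qquad \int_{\Omega\cap\{|V|>1\}}|V|^{12/5}\le5M^3 .
$$

So $|V|^2$ is bounded in $L^2(\Omega)+L^{6/5}(\Omega)$. Now (b) follows from Hölder's inequality and the embedding $H^1\subset L^2\cap L^6$. ∎

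**Lemma 4.** *For each $\mu\in(0,\lambda_S)$ there is a constant $C$ such that every divergence-free $w\in H^1(B_2)^3$ satisfies*

$$
\mu\int_{B_2}|w|^2\le\int_{B_2}|\nabla w|^2+C\int_{B_2\setminus B_1}|w|^2 .
$$

*Proof.* We argue as in Ehrling's lemma. If the claim fails, there are divergence-free fields $w_n$ with

$$
\int_{B_2}|w_n|^2=1,\qquad \int_{B_2}|\nabla w_n|^2+n\int_{B_2\setminus B_1}|w_n|^2<\mu .
$$

By Rellich's theorem, a subsequence converges weakly in $H^1(B_2)$ and strongly in $L^2(B_2)$. The limit $w$ is divergence free and vanishes outside $B_1$, so it belongs to $H^1_0(B_1)^3$. It satisfies $\|w\|_2=1$ and $\|\nabla w\|_2^2\le\mu<\lambda_S$, a contradiction. ∎

Matrices are given the Frobenius norm.

**Lemma 5.** *Let $V\in L^4(\mathbb R^3)^3$ and $P=(-\Delta)^{-1}\partial_i\partial_j(V_iV_j)$. For $g\in C_c^\infty(\mathbb R^3)$, set*

$$
F=gI+2\nabla^2(-\Delta)^{-1}g .
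$$

*Then*

$$
\int(|V|^2+2P)\,g=\int V\cdot FV,\qquad \|F\|_{H^1}=\sqrt3\,\|g\|_{H^1}, \tag{4}
$$

*and, with an absolute constant $C$,*

$$
|F(y)|\le\frac{C\|g\|_1}{\operatorname{dist}(y,\operatorname{supp}g)^3}\qquad\text{for }y\notin\operatorname{supp}g. \tag{5}
$$

*Proof.* The operator $\partial_i\partial_j(-\Delta)^{-1}$ has the bounded real symbol $-\xi_i\xi_j/|\xi|^2$, so it is self-adjoint on $L^2$. Since $V_iV_j\in L^2$, the first identity follows.

Next, $\widehat F=(I-2\,\xi\otimes\xi/|\xi|^2)\,\widehat g$. This matrix is a reflection and so has norm $\sqrt3$. Plancherel's theorem gives the second identity.

Finally, (5) follows by differentiating the Newtonian potential $\int g(z)\,(4\pi|y-z|)^{-1}dz$ twice. ∎

We shall take $g=V\cdot\nabla\psi^2$ for a cutoff $\psi$. This amounts to the familiar device of testing the equation with a Leray projection, here that of $\psi^2V$. For other ways of removing the pressure from local estimates by projection, see Wolf [11] and Kwon [5].

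## 4. Proof of Proposition 2

Fix $\mu$ with $a/4<\mu<\lambda_S$. Introduce the similarity variables

$$
y=\frac x\theta,\qquad s=-\frac1a\log(-t),\qquad V(y,s)=\theta\,v(x,t),\qquad P(y,s)=\theta^2p(x,t).
$$

Then $\operatorname{div}V=0$, $P=(-\Delta)^{-1}\partial_i\partial_j(V_iV_j)$, and

$$
\partial_sV+\frac a2\,(V+y\cdot\nabla V)-\Delta V+V\cdot\nabla V+\nabla P=0. \tag{6}
$$

Put $\Omega=\Omega(s)=B_{R/\theta}\setminus B_1$. For large $s$, hypothesis (2) and the finiteness of the energy give

$$
\|V(s)\|_{L^{3,\infty}(\Omega)}\le M,\qquad \int_{\mathbb R^3}|V(s)|^2\le \frac C\theta . \tag{7}
$$

Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. For a number $N\ge2$ to be chosen, set

$$
\psi(y)=\chi(y/N),\qquad X(s)=\int|\psi V|^2,\qquad Y(s)=\int|\nabla(\psi V)|^2 .
$$

Both $X$ and $Y$ are smooth functions of $s$. We work on an interval $s\ge s_0$ on which (7) holds and $R/\theta\ge4N$. In particular, $B_{2N}\setminus B_1\subset\Omega$.

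Constants $C$ may depend on $v,a,R,M,\mu,\chi$, but not on $s$ or $N$. Constants $C_N$ may also depend on $N$. Steps 1–3 hold for almost every $s\ge s_0$, and we may assume that $V(s)\in H^1\subset L^4$.

### Step 1. The energy identity

Multiply (6) by $2\psi^2V$ and integrate by parts, using

$$
\nabla V:\nabla(\psi^2V)=|\nabla(\psi V)|^2-|\nabla\psi|^2|V|^2 .
$$

With $g=V\cdot\nabla\psi^2$, the result is

$$
X'+2Y=\frac a2X+\int\Big(2|\nabla\psi|^2+\frac a2\,y\cdot\nabla\psi^2\Big)|V|^2+\int(|V|^2+2P)\,g .
$$

The first integrand is supported in $B_{2N}\setminus B_N$, so its integral is at most $C_N$ by Lemma 3(a). Applying Lemma 5 to the second integral, we get

$$
X'+2Y\le\frac a2X+\int|V|^2|F|+C_N . \tag{8}
$$

### Step 2. The flux

The function $g=2(\psi V)\cdot\nabla\psi$ is supported in $B_{2N}\setminus B_N$, and $|\nabla\psi|+|\nabla^2\psi|\le C/N$. The product rule gives

$$
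\|g\|_{H^1}\le\frac CN\,(X+Y)^{1/2}.
$$

The Cauchy–Schwarz inequality and Lemma 3(a) give

$$
\|g\|_1\le\frac CN\cdot N^{3/2}\cdot N^{1/2}=CN .
$$

We split $\int|V|^2|F|$ over three regions.

- **On $B_1$**, the distance to $\operatorname{supp}g$ is at least $N/2$. By (5), $|F|\le CN^{-2}$ there. The contribution is at most $CN^{-2}X$.

- **On $\Omega$**, Lemma 3(b) and (4) bound the contribution by $C\|F\|_{H^1}\le CN^{-1}(X+Y)^{1/2}$.

- **Outside $B_{R/\theta}$**, the distance to $\operatorname{supp}g$ is at least $R/(2\theta)$. By (5), $|F|\le CN\theta^3$ there. By (7), the contribution is at most $CN\theta^2\le C_N$.

Adding these bounds and using $z^{1/2}\le 1+z$, we obtain

$$
\int|V|^2|F|\le\frac CN\,(X+Y)+C_N . \tag{9}
$$

### Step 3. The differential inequality

By Lemma 3(a), $X\le\int_{B_2}|V|^2+C_N$ and $\int_{B_2\setminus B_1}|V|^2\le C$. Since $\psi=1$ on $B_2$, Lemma 4 applied to $V$ gives

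$$
\mu X\le Y+C_N . \tag{10}
$$

Inserting (9) and (10) into (8) yields

$$
X'+\Big(2-\frac a{2\mu}-\frac CN\Big)Y\le C_N .
$$

Because $a<4\mu$, we can fix $N$ so large that the bracket is a positive number $c$. From now on $C$ may depend on this $N$. We have proved

$$
X'+cY\le C\qquad\text{for }s\ge s_0, \tag{11}
$$

first for almost every $s$, and then for every $s$ by continuity.

### Step 4. The two conclusions

By (10) and (11), $X'+c\mu X\le C$. Hence $X$ is bounded on $[s_0,\infty)$. If $r$ is small and $-r^2<t<0$, then $\theta(t)\le\sqrt a\,r$. Applying Lemma 3(a) to $v(t)$, we get

$$
\int_{B_r}|v(t)|^2\le\theta X+\int_{B_r\setminus B_\theta}|v(t)|^2\le Cr .
$$

This is (1).

Also $\liminf_{s\to\infty}Y(s)<\infty$. Otherwise (11) would give $X'\le-1$ for all large $s$, which is impossible because $X\ge0$. By the Hölder and Sobolev inequalities,

$$
\|v(t)\|_{L^3(B_\theta)}=\|V(s)\|_{L^3(B_1)}\le C\|\psi V\|_6\le C\,Y(s)^{1/2}.
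$$

This gives (3), and completes the proof of Proposition 2 and Theorem 1. ∎

## 5. Comparison with the earlier proof

Section numbers in the table refer to the arXiv version of [2].

| Task | In [2] | Here |
|---|---|---|
| Bound the nonlinear flux | Four-part local pressure decomposition, Calderón–Zygmund theory and Hölder's inequality in Lorentz spaces, real interpolation (§2) | One quadratic form, bounded using Plancherel's theorem (Lemma 5, Step 2) |
| Obtain damping | A second cutoff, a Bogovskii corrector and two further parameters (§3.1) | Rellich's theorem (Lemma 4) |
| Bound the energy | Gronwall's inequality for a weighted time average, selection of good times, and a return to the energy inequality (§§3.2–3.3) | $X'+c\mu X\le C$ |
| Obtain interior $L^3$ control | A second pass through the estimates with a different weight, then space-time interpolation (§4) | $\liminf Y<\infty$ and Sobolev's inequality |
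| Verify the hypothesis of Theorem B | A space-time Morrey bound and a further quoted theorem, of the type in [10] (§4.1) | Boundedness of $X$ and Lemma 3(a) |

**Remark (holes of other shapes).** The shape of the excluded region enters only through Lemma 4. Let $K\subset\overline{B_1}$ be compact. Let $\lambda(K)$ be the infimum of $\|\nabla w\|_2^2$ over divergence-free $w\in H^1(\mathbb R^3)^3$ that satisfy $\|w\|_2=1$ and vanish almost everywhere outside $K$.

The proof of Lemma 4 works with $K$ in place of $B_1$ and with $\mu<\lambda(K)$. In Section 4, take $\Omega=B_{R/\theta}\setminus K$ and use $K$ as the inner region. This proves Theorem 1 with $\theta(t)K$ in place of $B_{\theta(t)}$, whenever $a<4\lambda(K)$.

For example, the one-dimensional Poincaré inequality gives $\lambda(\overline{B_1}\cap\{|y_3|\le h\})\ge\pi^2/(4h^2)$. So the excluded region may be $\{|x|\le\sqrt{-at},\ |x_3|\le b\sqrt{-t}\}$, for any $a>0$ and any $0<b<\pi$.
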